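# Weighted perfect and 2nd Voronoi decompositions: sharp stability of the matroidal locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melo and Viviani proved that the cones common to the perfect cone and the 2nd Voronoi decompositions are the matroidal ones. We extend their theorem to weighted perfect cone decompositions and find, for every $g\ge3$, the optimal bound on the variation of the weight. For cographic cones the optimal bound is $4/3$ in every genus. As an application, we compare the 2nd Voronoi compactification of $\mathcal A_g(N)$ with a family of log canonical models and extend the Torelli map to them.

## 1. Introduction

Voronoi's reduction theories give two decompositions of the rational closure $\Omega_g^{\rm rt}$ of the cone of positive definite quadratic forms: the perfect cone decomposition $\Sigma_P$ and the 2nd Voronoi decomposition $\Sigma_V$. Each defines a toroidal compactification of the moduli space $\mathcal A_g$ of principally polarized abelian varieties.

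Erdahl and Ryshkov [ER] showed that the cones of $\Sigma_V$ spanned by rank one forms are those attached to unimodular systems of vectors, that is, to simple regular matroids. These cones form the matroidal decomposition $\Sigma_{\rm mat}$. Alexeev and Brunyate [AB] proved that the cographic ones are perfect cones, and Melo and Viviani [MV, Theorem A] then proved that
$$\Sigma_V\cap\Sigma_P=\Sigma_{\rm mat}.$$

Once a level structure is added, $\Sigma_P$ becomes one member of a family, since the boundary divisors can be given different weights. The aim of this paper is to find how far the equality above persists in that family.

Let $L=\mathbb Z^g$. A *weight* is an even positive function $w$ on the primitive vectors of $L$ whose *distortion* $d(w)=\sup w/\inf w$ is finite. The *weighted perfect cone decomposition* $\Sigma_P^w$ consists of the cones
$$\sigma_w[Q]=\mathbb R_{\ge0}\langle \xi\xi^t : Q(\xi)=w(\xi)\rangle ,$$
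where $Q$ is positive definite and $Q\ge w$ on primitive vectors. A constant weight gives $\Sigma_P$. Throughout, $g\geq 3$ and
$$n=\lceil g/2\rceil,\qquad \kappa_g=\frac{n^2}{n^2-n+1}.$$
Thus $\kappa_3=\kappa_4=\frac43$, $\kappa_5=\kappa_6=\frac97$ and $\kappa_7=\kappa_8=\frac{16}{13}$.

**Theorem A.** *If $d(w)<\kappa_g$, then*
$$\Sigma_V\cap\Sigma_P^w=\Sigma_{\rm mat}.$$
*The bound is optimal: for every $N\ge2$, the equality fails for some weight of distortion $\kappa_g$ that depends only on $\xi \bmod N$.*

The theorem of Melo and Viviani is the case $d(w)=1$. Its main point is that a unimodular system is the set of minimal vectors of some form. Behind Theorem A is the best possible estimate for the remaining vectors.

**Theorem B.** *For every unimodular system $S\subset L$ there is a positive definite form equal to $1$ on $S$ and at least $\kappa_g$ on all other nonzero vectors of $L$. If $S$ is cographic, $\kappa_g$ can be replaced by $4/3$. Both constants are optimal for every $g\ge3$.*

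Although $\kappa_g\to1$, there is a range independent of $g$ in which we can say exactly which weights work.

**Theorem C.** *Suppose that $d(w)<6/5$. Then $\Sigma_V\cap\Sigma_P^w=\Sigma_{\rm mat}$ if and only if*
$$-\sum_{0\le i<j\le g} b_ib_j\,w(v_i-v_j)>w\Big(\sum_i b_iv_i\Big)$$
*for every basis $v_1,\dots,v_g$ of $L$, with $v_0=0$, and every primitive $b\in\mathbb Z^{g+1}$ with $\sum b_i=0$ and $|b|^2>2$.*

The inequalities say that the principal cones belong to $\Sigma^w_P$. We do not know whether Theorem C holds without the hypothesis $d(w)<6/5$.

The use of Seymour's decomposition theorem and of orthogonal gluing comes from [MV, §4.2]. The idea of averaging forms pulled back from smaller graphs comes from [AB, §5]. The main new step is the constant $4/3$ for cographic systems. We obtain it by gluing along cuts with four edges, and then averaging over deletions of edges and of trivalent vertices.

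Sections 2 and 3 collect what is needed on quadratic forms and on matroids. Theorems A, B and C are proved in Section 4. Section 5 gives the consequences for toroidal compactifications and the Torelli map.

## 2. Positive definite quadratic forms and weighted decompositions

For a finite set $S$ of lattice vectors, $L(S)$ denotes the group it generates, and $\sigma(S)=\mathbb R_{\ge0}\langle\eta\eta^t:\eta\in S\rangle$. By Minkowski's theorem, a real quadratic form bounded below by a positive constant on the nonzero lattice vectors is positive definite. We use this without comment.

### 2.1. The weighted perfect cone decomposition $\Sigma_P^w$

If $w$ is invariant under a subgroup of finite index of $\mathrm{GL}_g(\mathbb Z)$, then $\Sigma_P^w$ is an admissible decomposition for that subgroup. This belongs to the reduction theory of Koecher and Ash (see [Koe], [Ash], [AMRT, Ch. II]), and is needed only in Section 5.

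**Lemma 2.1.1.** *Let $w$ be a weight.*

1. *Every face of a cone of $\Sigma_P^w$ is in $\Sigma_P^w$.*
2. *Let $S=-S$ be a finite set of primitive vectors with $L(S)$ saturated in $L$. Then $\sigma(S)\in\Sigma_P^w$ if and only if some form $Q$ on $L(S)$ has $Q=w$ on $S$ and $Q>w$ on the other primitive vectors of $L(S)$. With $\ge$ in place of $>$, this is the condition for $\sigma(S)$ to be contained in a cone of $\Sigma_P^w$.*

*Proof.* For (1), add to $Q$ a small multiple of a functional supporting the face. This suffices because only finitely many lattice vectors have $Q\le2\sup w$.

For (2), a rank one form lies in $\sigma_w[Q]$ only if it is a multiple of a generator. Moreover, a form on $L(S)$ can be extended to $L$ by taking its orthogonal sum with a large form on a complement. ∎

### 2.2. The 2nd Voronoi decomposition $\Sigma_V$

A *unimodular system*, or simply a *system*, is a finite set $S=-S$ of nonzero lattice vectors such that $L(A)$ is saturated in $L(S)$ for every $A\subseteq S$. When we speak of a system in $L$, we also require $L(S)$ to be saturated in $L$. By definition, $\Sigma_{\rm mat}$ consists of the cones $\sigma(S)$ for $S$ a system in $L$.

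The decomposition $\Sigma_V$ groups forms according to their Delone subdivisions. We need only one of its properties.

**Fact 2.2.1** (Erdahl–Ryshkov [ER]; see [AB, Lemma 3.5]). *For a finite set $S=-S$ of primitive vectors, the following are equivalent: $S$ is a system in $L$; $\sigma(S)\in\Sigma_V$; $\sigma(S)$ is contained in a cone of $\Sigma_V$.*

Hence $\Sigma_V\cap\Sigma_P^w=\Sigma_{\rm mat}$ holds exactly when $\Sigma_{\rm mat}\subseteq\Sigma_P^w$.

## 3. Matroids

### 3.1. Graphic systems, cographic systems and $R_{10}$

The facts in this subsection are standard; see [Oxl], [DG] and [MV, §§3, 4.1].

A system is determined up to isomorphism by its matroid, which is simple and regular. Two elements that are congruent modulo $2$ agree up to sign. For $A\subseteq S$, the nonzero images of the elements of $S$ in $L(S)/L(A)$ form a system. A system is *maximal* if no larger system generates the same lattice.

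The root system $A_r=\{x_i-x_j:i\neq j\}$, where $x_0,\dots,x_r$ is the standard basis of $\mathbb Z^{r+1}$, is a maximal system. A system is *graphic* if it is contained in a copy of $A_r$ generating the same lattice. The cones $\sigma(A_g)$ are the *principal cones*.

A system is *cographic* if it consists of the nonzero classes of oriented edges in $H^1(G,\mathbb Z)$ for a connected graph $G$, with loops and multiple edges allowed. One may take $G$ to be $3$-edge connected, and then edges correspond bijectively to pairs $\pm\eta$. A set of edges is a cut exactly when its classes sum to zero modulo $2$. Subsystems and quotients of cographic systems are cographic.

The maximal systems of rank $4$ are $A_4$ and the cographic system $K_{3,3}^*$ of $K_{3,3}$. The latter consists of vectors $\pm\eta_{ij}$, $1\le i,j\le3$, subject to the vanishing of all row and column sums.

The system $R_{10}\subset\mathbb Z^5$ consists of $\pm e_i$ and $\pm(e_{i-1}-e_i+e_{i+1})$ for $i\in\mathbb Z/5$. All proper subsystems of $K_{3,3}^*$ and of $R_{10}$ are graphic.

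### 3.2. Seymour's decomposition theorem

Suppose that two systems $S_1,S_2$ contain a common copy of $A_k$ which generates $L_0=L(S_1)\cap L(S_2)$. We call $S_1\cup S_2$ their *sum along $A_k$*. The next lemma goes back to Brylawski [Bry]. We include a proof since we also need it for $k=3$.

**Lemma 3.2.1.** *A sum of two systems along $A_k$ is a system.*

*Proof.* We first show that $L(A)\cap L_0$ is generated by roots of $A_k$ for every $A\subseteq S_i$. After dividing by the roots lying in $L(A)$, we may assume there are none, and must show that $L(A)\cap L_0=0$. If not, shrink $A$ until it is minimal with nonzero intersection, and pick $a\in A$. Modulo $L(A\setminus a)$, the lattice $L_0$ embeds as a saturated sublattice containing the nonzero image of $a$. Since $A_k$ is maximal, this is the image of a root. That root lies in $L(A)$, a contradiction.

Now let $A\subseteq S_1$ and $B\subseteq S_2$, and put $K=(L(A)\cap L_0)+(L(B)\cap L_0)$. The group $L(S_1\cup S_2)/L(A\cup B)$ has a filtration with quotients
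$$L_0/K,\qquad L(S_1)/(L(A)+L_0),\qquad L(S_2)/(L(B)+L_0).$$
All three are torsion free. ∎

**Fact 3.2.2** (Seymour [Sey]; see [Oxl, Ch. 13] and [DG]). *Let $S$ be a system that is not graphic, cographic or $R_{10}$. Then $S$ is contained in a sum along $A_k$, $k\le2$, of two systems $S_1,S_2\subset L(S)$ of smaller rank. If $k=2$, both can be taken of rank at least $4$.*

The case $k=2$ is needed only when the matroid is $3$-connected. The decomposition is then induced by the $3$-separation of an $R_{12}$ minor, whose two sides have rank $4$.

## 4. $\Sigma_{\rm mat}$ is contained in $\Sigma_P^w$

### 4.1. Separated and flexible systems

**Definition 4.1.1.** Let $c>1$. A system $S$ is *$c$-flexible* if, for every even function $u:S\to[1,c]$, some form on $L(S)$ equals $u$ on $S$ and is at least $c$ on all other nonzero vectors. It is *$c$-separated* if such a form exists for $u=1$; we call that form *$c$-separating*.

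The bulk of this section proves the following result.

**Theorem 4.1.2.** *Every system of rank at most $g$ is $\kappa_g$-flexible. Every cographic system is $\frac43$-flexible.*

**Lemma 4.1.3.** *A system is $c$-flexible if and only if all its subsystems are $c$-separated. In particular, flexibility passes to subsystems.*

*Proof.* If $S$ is flexible and $T\subseteq S$, take $u=1$ on $T$ and $u=c$ on $S\setminus T$.

Conversely, extend a separating form of each $T\subseteq S$ to a form $Q_T$ on $L(S)$ that is at least $c$ outside $T\cup\{0\}$. Fix $u$. Given an even function $\lambda:S\to\mathbb R$, the choice $T=\{\lambda>0\}$ gives
$$\sum_{\eta\in S}\lambda(\eta)\,(Q_T(\eta)-u(\eta))\le0 .$$
So no hyperplane strictly separates $u$ from the points $Q_T|_S$. Some convex combination of the $Q_T$ therefore restricts to $u$. ∎

### 4.2. Graphic systems and $R_{10}$

**Proposition 4.2.1.** *Graphic systems of rank at most $g$ are $\kappa_g$-flexible.*

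*Proof.* It suffices to treat $A_r$ with $r\le g\le 2n$. Put $c=\kappa_g$. The unique form with values $u_{ij}\in[1,c]$ on the roots is
$$Q(b)=-\sum_{i<j}u_{ij}b_ib_j=\frac c2|b|^2+\sum_{i<j}(c-u_{ij})b_ib_j\ \ge\ \frac c2|b|^2-(c-1)s^2 .\tag{4.1}$$
Here $\sum b_i=0$, and $s$ is the sum of the positive entries of $b$. If $b$ is neither zero nor a root, then $s\ge2$. Since $(c-1)/c=(n-1)/n^2$, it is enough to prove
$$\frac{|b|^2}{2}-1\ \ge\ \frac{n-1}{n^2}\,s^2. \tag{4.2}$$

If $2\le s\le n$, use $|b|^2\ge2s$ and $(s-1)/s^2\ge(n-1)/n^2$.

If $n+1\le s\le2n$, sum $b_i^2\ge3|b_i|-2$ over the at most $2n+1$ coordinates. This bounds the left side of (4.2) below by $3s-2n-2$. That linear function dominates the convex right side at $s=n+1$ and at $s=2n$, hence in between.

If $s\ge2n$, use $|b|^2\ge4s^2/(2n+1)$ and
$$\frac2{2n+1}-\frac{n-1}{n^2}=\frac{n+1}{n^2(2n+1)}\ge\frac1{4n^2}\ge\frac1{s^2}.\qquad ∎$$

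**Example 4.2.2.** Write the standard basis of $\mathbb Z^{2n}$ as $x_1,\dots,x_n,y_1,\dots,y_n$. Let $T_n=\{\pm(x_i-y_j)\}\subset A_{2n-1}$ be the graphic system of $K_{n,n}$. Every quadratic form satisfies
$$\sum_{i,j}Q(x_i-y_j)=\sum_{i<j}\big(Q(x_i-x_j)+Q(y_i-y_j)\big)+Q\Big(\sum x_i-\sum y_j\Big).\tag{4.3}$$
There are $n^2$ terms on the left and $n^2-n+1$ on the right. The vectors on the right are primitive. Comparing supports shows that none is congruent to an element of $T_n$ modulo any $N\ge2$.

**Lemma 4.2.3.** *$R_{10}$ is $\frac97$-flexible.*

*Proof.* Its proper subsystems are graphic of rank at most $5$. By Lemma 4.1.3 and Proposition 4.2.1, it remains to separate $R_{10}$ itself.

The map $e_i\mapsto e_{i-1}+e_i+e_{i+1}$ identifies $R_{10}$, up to sign, with the ten $0/1$ vectors having three ones. They generate $\{x\in\mathbb Z^5:3\mid\sum x_i\}$. Embed this lattice in $\mathbb R^6$ by $x\mapsto(x,0)-\frac16(\sum x_i)(1,\dots,1)$. An image vector has sum zero, and its entries are all in $\mathbb Z$ or all in $\mathbb Z+\frac12$. The twenty vectors with entries $\pm\frac12$ form $R_{10}$ and have squared length $\frac32$. All other nonzero vectors have squared length at least $2$. So $R_{10}$ is $\frac43$-separated. ∎

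### 4.3. Gluing forms

Let $L_1,L_2$ be lattices such that $L_0=L_1\cap L_2$ is saturated in both. Let $Q_1,Q_2$ be positive definite forms on them that agree on $L_0$. Their *gluing* is the form $Q$ on $L_1+L_2$ which extends both and makes the orthogonal complements of $L_0$ in $L_1\otimes\mathbb R$ and in $L_2\otimes\mathbb R$ orthogonal to each other.

A *crossing vector* is a lattice vector outside $L_1\cup L_2$. Write it as $\xi=\xi_1-\xi_2$ with $\xi_i\in L_i\setminus L_0$. Let $p_i$ be the orthogonal projection of $\xi_i$ to $L_0\otimes\mathbb R$, and put $h_i=Q(\xi_i-p_i)$. For $v\in L_0\otimes \mathbb R$ put
$$f_i(v)=Q(\xi_i-v)=h_i+Q(p_i-v).$$
Then $Q(\xi)=h_1+h_2+Q(p_1-p_2)=f_1(p_1)+f_2(p_1)$. If $p_1=\sum\alpha_vv$ is a convex combination of points of $L_0$, it follows that
$$Q(\xi)=\sum_v\alpha_v\big(f_1(v)+f_2(v)\big)-2V,\tag{4.4}$$
where
$$V=\sum_v\alpha_vQ(v-p_1)=\sum_{\{v,v'\}}\alpha_v\alpha_{v'}Q(v-v').$$

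The plane spanned by $A_2$ is tiled by lattice triangles whose sides are roots. We call them *root triangles*.

**Lemma 4.3.1.** *Let $L_0=L(A_k)$ with $k\le2$. Suppose that $Q_1,Q_2$ are at least $1$ on nonzero lattice vectors and at most $c$ on $A_k$. Let $\xi$ be a crossing vector.*

1. *We have $Q(\xi)\ge2-\frac{k}{k+1}c$.*
2. *If $k=2$, $c\le\frac{16}{13}$, and every root triangle has a vertex $v$ with $f_2(v)\ge c$, then $Q(\xi)\ge c$.*

*Proof.* Write $p_1$ as a convex combination of $k+1$ lattice points whose differences are roots. Then $2V\le c(1-\sum\alpha_v^2)\le kc/(k+1)$, and (4.4) gives (1).

For (2), let $\alpha$ be the coefficient of a vertex with $f_2\ge c$. Since $\sum\alpha_v^2\ge\alpha^2+\frac12(1-\alpha)^2$, formula (4.4) gives
$$Q(\xi)-c\ \ge\ 2-\tfrac32c-\alpha+\tfrac32c\alpha^2\ \ge\ 2-\tfrac32c-\tfrac1{6c}.$$
The last expression decreases for $c\ge1$, and at $c=\frac{16}{13}$ it equals $\frac2{13}-\frac{13}{96}>0$. ∎

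**Lemma 4.3.2.** *Let $L_0$ be generated by $e_1,\dots,e_4$ with the single relation $\sum e_j=0$, and put $D=\{\pm e_j\}$. For $i=1,2$, let $Q_i$ be a $\frac43$-separating form of a system $T_i$ with $L(T_i)=L_i$ and $T_i\cap L_0=D$. Then $Q_1,Q_2$ agree on $L_0$.*

*If a crossing vector has $Q(\xi)<\frac43$, then there are $v_1,v_2,v_3\in L_0$ such that $v_1-v_2$ and $v_3-v_2$ are independent elements of $D$, and $\xi_i-v_j\in T_i$ for all $i,j$.*

*Proof.* We have $\sum_{j=2}^4Q_i(e_1+e_j)=\sum_{j=1}^4Q_i(e_j)=4$. So the three terms on the left equal $\frac43$, which determines $Q_i$ on $L_0$.

Multiply all forms by $3$. Then $L_0$ is the Euclidean lattice of vectors in $\mathbb Z^3$ whose coordinates have equal parity, and $D=\{(\pm1,\pm1,\pm1)\}$. For $v\in L_0$, we have $f_i(v)=3$ if $\xi_i-v\in T_i$, and $f_i(v)\ge4$ otherwise.

Suppose $Q(\xi)<4$. By symmetry we may assume $h_1<2$. After a lattice translation and a signed permutation of coordinates,
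$$p_1=(x,y,z),\qquad 1\ge x\ge y\ge z\ge0,\qquad x+y+z\le\tfrac32 .$$
Thus $|p_1|^2\le\frac54$ and $f_1(0)<4$. Hence $f_1(0)=3$ and $|p_1|^2=3-h_1>1$. In particular $x+y+z>1$, so $f_1(1,1,1)=6-2(x+y+z)<4$. This forces $x+y+z=\frac32$.

Next, $f_1(2,0,0)=7-4x$ and $f_1(1,1,-1)=3+4z$. So $x=1$ or $x\le\frac34$, and $z=0$ or $z\ge\frac14$. If all coordinates were in $[\frac14,\frac34]$, then $t^2\le t-\frac3{16}$ would give $|p_1|^2\le\frac{15}{16}$. Three cases remain:

| $p_1$ | coefficients $\alpha_v$ at $0,\ (2,0,0),\ (1,1,1),\ (1,1,-1)$ | $V$ |
|---|---|---|
| $(1,\frac12,0)$ | $\frac14,\ \frac14,\ \frac14,\ \frac14$ | $\frac54$ |
| $(1,\frac14,\frac14)$ | $\frac38,\ \frac38,\ \frac14,\ 0$ | $\frac98$ |
| $(\frac34,\frac34,0)$ | $\frac14,\ 0,\ \frac38,\ \frac38$ | $\frac98$ |

In each case $f_1=3$ at the points with $\alpha_v>0$. By (4.4), we would have $Q(\xi)\ge4$ if $f_2\ge4$ at two of these points in the first case, or at one of them in the other cases. So $f_1=f_2=3$ at three of the four points. Any three of them can be ordered as required. ∎

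### 4.4. Cographic systems

**Proposition 4.4.1.** *Every cographic system is $\frac43$-separated, and hence $\frac43$-flexible.*

*Proof.* Let $T$ be the system of a $3$-edge connected graph $G$. We argue by induction on the rank. By Proposition 4.2.1 we may assume that the rank is at least $3$.

A cut with at most four edges has connected sides. Call it *cyclic* if both sides contain a cycle. An acyclic side of a $3$-cut is a trivalent vertex. An acyclic side of a $4$-cut is either a $4$-valent vertex or a *rung*, by which we mean two trivalent vertices joined by one edge.

For a cyclic cut $D$ with $|D|\le4$ and sides $X_1,X_2$, let $T_i$ consist of $D$ and the edges inside $X_i$. It is cographic of rank $b_1(X_i)+|D|-1$, which is less than the rank of $T$. So it has a $\frac43$-separating form $Q_i$. Counting ranks gives $L(T_1)\cap L(T_2)=L(D)$.

*Step 1: cuts with three edges.* If $D$ is a cyclic $3$-cut, then $Q_1,Q_2$ agree on $L(D)=L(A_2)$. Their gluing is $\frac43$-separating by Lemma 4.3.1(1) with $c=1$. We may therefore assume that every $3$-cut is the star of a trivalent vertex.

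*Step 2: cuts with four edges.* Let $D$ be a cyclic $4$-cut. No further edge $e_0$ has its class in $L(D)$. Otherwise, reducing modulo $2$, we could label $D$ so that $\{e_0,e_1,e_2\}$ and $\{e_0,e_3,e_4\}$ are cuts. By Step 1, one side of $D$ would be a rung.

So Lemma 4.3.2 applies. Either the gluing is $\frac43$-separating and we are done, or we obtain edges $a_j=\xi_1-v_j$ inside $X_1$ and $b_j=\xi_2-v_j$ inside $X_2$. In the second case there are distinct $e,e'\in D$ for which
$$\{a_1,a_2,e\},\quad\{a_3,a_2,e'\},\quad\{b_1,b_2,e\},\quad\{b_3,b_2,e'\}$$
are cuts, hence stars. We may therefore assume:

$(*)$ *Every cyclic $4$-cut contains edges $e=uy$ and $e'=u'y'$, where $u,u'$ are adjacent trivalent vertices on one side and $y,y'$ are adjacent trivalent vertices on the other. None of these vertices meets another edge of the cut.*

*Step 3: sums of two elements.* Let $\xi\neq0$ be a vector that is neither an element of $T$ nor twice one. The set
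$$P(\xi)=\{\eta\in T:\xi-\eta\in T\}$$
splits into pairs $P_j=\{\eta_j,\xi-\eta_j\}$, $1\le j\le r$. These involve $2r$ distinct edges: $\xi+\eta$ and $\xi-\eta$ cannot both be in $T$, since they are congruent modulo $2$. We show that either $T$ has an explicit separating form, or the following holds:

$(**)$ *If $r\ge3$, then $r=3$ and there are four trivalent vertices each meeting two edges of $P(\xi)$.*

Suppose $r\ge3$. Let $c_j$ be the cochain given by the sum of the two oriented edges of $P_j$. For $i\ne j$, the difference $c_i-c_j$ is the coboundary of an integer function on the vertices. That function takes just two consecutive values, because four edges cannot contain two disjoint nonempty cuts.

Hence $c_j-c_1$ is the coboundary of the indicator function of a proper set of vertices $Y_j$, and these sets are nested. Order them as $\emptyset=Y_1\subsetneq\dots\subsetneq Y_r\subsetneq Y_{r+1}=V(G)$, and put $B_j=Y_{j+1}\setminus Y_j$. Read indices modulo $r$. The cut around $B_j$ is $P_j\cup P_{j+1}$, and both edges of $P_j$ run between $B_{j-1}$ and $B_j$ in the same direction.

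Suppose first that every $B_j$ is acyclic. Then $T$ has rank $r+1$, and $\xi,\eta_1,\dots,\eta_r$ is a basis of $L(T)$. If $B_j$ is a vertex, put $\epsilon_j=0$. If $B_j$ is a rung, its edge does not have class $\pm\xi$. So its class is $\pm(\eta_j-\eta_{j+1})$ or $\pm(\eta_j+\eta_{j+1}-\xi)$, and we put $\epsilon_j=1$ or $\epsilon_j=-1$ respectively. Define
$$3Q\Big(k\xi+\sum m_j\eta_j\Big)=\Big(2k+\sum m_j\Big)^2+2|m|^2+\sum_j\epsilon_jm_jm_{j+1}.$$
The last sum has absolute value at most $|m|^2$, and $2k+\sum m_j\equiv|m|^2 \pmod 2$. So $3Q\ge4$ when $|m|^2\ge3$. When $|m|^2\le2$, the last sum has at most one nonzero term. In that case $3Q=3$ exactly on the classes of the edges, and $3Q\ge4$ on the other nonzero vectors. Thus $Q$ is $\frac43$-separating.

Suppose next that some $B_j$, say $B_1$, contains a cycle. Its complement contains a cycle through $P_3$, so $(*)$ applies with $u,u'\in B_1$. If $\{e,e'\}$ were $P_1$ or $P_2$, the cut around $\{u,u'\}$ would express $\xi$ as a sum of two edges inside $B_1$. This is impossible, since all the pairs have been listed.

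So we may assume $y\in B_r$ and $y'\in B_2$. As they are adjacent, $r=3$ and $yy'\in P_3$. Now $y$ meets two of the four edges leaving $B_3$, so $B_3\setminus\{y\}$ is a side of a $3$-cut. The other side contains $B_1$, so by Step 1 the set $B_3\setminus\{y\}$ is a trivalent vertex. Hence $B_3$ is a rung, and so is $B_2$ by the same argument. This is $(**)$.

From now on we assume $(**)$ for every such $\xi$.

*Step 4: averaging.* Let $F$ run over the following subsystems of $T$, with coefficients $t_F$:

- the star of each trivalent vertex, with $t_F=\frac12$;
- each single edge, with $t_F=1-\frac12\cdot\#\{\text{trivalent ends}\}$.

Every edge lies in subsystems of total coefficient $1$. The sum $M=\sum t_F$ is the number of edges minus the number of trivalent vertices. It exceeds $1$, because the rank is at least $3$.

By induction, the quotient of $T$ by $F$ has a $\frac43$-separating form. Pull it back to a form $Q_F$ on $L(T)$, and set
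$$Q=\frac1{M-1}\sum_Ft_FQ_F .$$
Since $T\cap L(F)=F$, we have $Q=1$ on $T$. So on $L(F)$ the form $Q$ is $x^2$ or $x^2+xy+y^2$. The kernel of $Q$ lies in some $L(F)\otimes\mathbb R$, and therefore $Q$ is positive definite.

Let $\xi$ minimize $Q$ on $L(T)\setminus(T\cup\{0\})$, and suppose that $Q(\xi)<\frac43$. Then $\xi$ lies in no $L(F)$.

*Claim: if $\xi=\eta+v$ with $\eta\in T$ and $v\in L(F)$, then $v\in F$.*

Put $\theta=\min(1,Q(\xi))$, and let $\langle\ ,\ \rangle$ be the bilinear form of $Q$. For $a\in F$ we have $\eta+a\ne0$, so $2\langle\eta,a\rangle\ge\theta-2$. Write $v=ia+jb$ with integers $i,j\ge0$ and $a,b\in F$, where $\langle a,b\rangle=\frac12$ or $j=0$. If $i+j\ge2$, then
$$Q(\xi)\ \ge\ (i+j-1)^2-ij+(i+j)\theta\ \ge\ 2\theta\ >\ Q(\xi).$$
This is absurd, and the Claim follows.

Thus $Q_F(\xi)\ge1$ for all $F$, and $Q_F(\xi)\ge\frac43$ unless $F$ meets $P(\xi)$. Let $H$ be the sum of $t_F$ over the $F$ that meet $P(\xi)$. If $r\le2$, then $H\le2r\le4$. If $r=3$, then $(**)$ gives $H\le6-4\cdot\frac12=4$. In both cases
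$$Q(\xi)\ \ge\ \frac{\frac43M-\frac13H}{M-1}\ \ge\ \frac43,$$
a contradiction. So $T$ is $\frac43$-separated. Flexibility follows from Lemma 4.1.3. ∎

### 4.5. Arbitrary systems

*Proof of Theorem 4.1.2.* The cographic statement is Proposition 4.4.1. Put $c=\kappa_g\le\frac43$, and argue by induction on the rank of $S$. We may assume that $S$ is maximal. By Propositions 4.2.1 and 4.4.1 and Lemma 4.2.3, we may also assume that it is not graphic, cographic or $R_{10}$.

Take $S_1,S_2,k$ from Fact 3.2.2, and enlarge the $S_i$ to maximal systems. By Lemma 3.2.1, $S=S_1\cup S_2$. Given $u:S\to[1,c]$, induction provides forms for $u|_{S_1}$ and $u|_{S_2}$. They agree on $L_0=L(A_k)$. If $k\le1$, their gluing works by Lemma 4.3.1(1), because $2-c/2\ge c$.

Let $k=2$, so that $g\ge6$. Call $y\in L(S_i)\setminus L_0$ an *apex* of $S_i$ if $y-v\in S_i$ for the three vertices $v$ of some root triangle.

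The two systems cannot both have an apex. Otherwise, after translations and sign changes, there would be apexes $y_1,y_2$ over the same triangle. The differences of these five points form a copy of $A_4$. Applying Lemma 3.2.1 twice with $k=3$ shows that $S\cup\{\pm(y_1-y_2)\}$ is a system, contrary to maximality.

So we may assume that $S_2$ has no apex. If $g\ge7$, then $c\le\frac{16}{13}$ and the gluing works by Lemma 4.3.1(2).

It remains to treat $g=6$. Both $S_i$ have rank $4$, and $S_2=K_{3,3}^*$ since it has no apex. A sum of two cographic systems along stars of trivalent vertices is cographic, so $S_1=A_4$. We may take $\{\pm\eta_{1j}\}$ as the common $A_2$. By Lemma 4.1.3 it suffices to separate each $T\subseteq S$.

If $T$ omits some $\eta_{2j}$ or $\eta_{3j}$, it lies in a sum of two graphic systems along $A_2$. Such a sum is graphic, as one sees by identifying a triangle in the two graphs. So assume that $T$ contains all six.

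By Proposition 4.2.1, choose $Q$ on $L(S_1)$ equal to $1$ on $T\cap S_1$, equal to $c$ on $S_1\setminus T$, and at least $c$ on the other nonzero vectors. Put $u_j=Q(\eta_{1j})$ and $z_j=\eta_{2j}+\frac12\eta_{1j}$, so that $\sum z_j=0$. Extend $Q$ by making the plane $Z$ spanned by the $z_j$ orthogonal to $L(S_1)$, with
$$Q(z_j)=1-u_j/4\in[\tfrac23,\tfrac34].$$
On $Z$ we have
$$Q\Big(\sum b_jz_j\Big)=\sum_{i<j}s_{ij}(b_i-b_j)^2,\qquad s_{ij}=-\langle z_i,z_j\rangle\ge\tfrac7{24}.$$
So a lattice vector whose $Z$-component is neither $0$ nor some $\pm z_j$ has $Q\ge6\cdot\frac7{24}>c$.

Up to sign, the remaining vectors outside $L(S_1)$ are the $\eta_{2j}+\zeta$ with $\zeta\in L(S_1)$. For these,
$$Q(\eta_{2j}+\zeta)=1-\frac{u_j}2+\frac{Q(\zeta)+Q(\zeta-\eta_{1j})}2 .$$
This equals $1$ for $\zeta=0$ and $\zeta=\eta_{1j}$, which give $\eta_{2j}$ and $-\eta_{3j}$. Otherwise it is at least $2-c/2\ge c$. ∎

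### 4.6. $\Sigma_{\rm mat}$ is the intersection of $\Sigma_V$ and $\Sigma_P^w$

*Proof of Theorem B.* Apply Theorem 4.1.2 with $u=1$, and extend the form from $L(S)$ to $L$ as in Lemma 2.1.1.

The system $T_n$ of Example 4.2.2 has rank $2n-1\le g$. By (4.3) it is not $c$-separated for any $c>\kappa_g$. The system $T_2$ is cographic, for the graph with two vertices joined by four edges, and (4.3) gives the bound $\frac43$ for it. ∎

*Proof of Theorem A.* Scale $w$ so that $\inf w=1$. For a system $S$ in $L$, Theorem 4.1.2 gives a form equal to $w$ on $S$ and at least $\kappa_g>\sup w$ on the other nonzero vectors of $L(S)$. So $\sigma(S)\in\Sigma_P^w$ by Lemma 2.1.1, and Fact 2.2.1 gives the equality.

For optimality, embed $T_n$ in $L$. Let $w=1$ on the primitive vectors congruent modulo $N$ to an element of $T_n$, and $w=\kappa_g$ on the others. If $\sigma(T_n)$ were in $\Sigma_P^w$, then (4.3) would give $n^2>(n^2-n+1)\kappa_g=n^2$. ∎

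*Proof of Theorem C.* By the first formula in (4.1) and Lemma 2.1.1, the inequalities say exactly that all principal cones lie in $\Sigma_P^w$. So they are necessary.

Assume that they hold, and scale $w$ so that $1\le w\le c<\frac65$. We prove $\sigma(S)\in\Sigma_P^w$ by induction on the rank of $S$. Graphic cones are faces of principal cones. Cographic systems and $R_{10}$ are $\frac97$-flexible, which suffices.

In the remaining cases, take $S_1,S_2$ from Fact 3.2.2 and glue the forms given by induction. By Lemma 4.3.1(1), crossing vectors have $Q\ge2-\frac23c>c$. Hence $\sigma(S_1\cup S_2)\in\Sigma_P^w$. This cone is simplicial, because by Theorem 4.1.2 the values of a form on a system can be varied independently. So $\sigma(S)$ is one of its faces. ∎

## 5. Toroidal compactifications of $\mathcal A_g(N)$

### 5.1. The weighted perfect compactifications

We work over $\mathbb C$ and fix a level $N\ge3$. The boundary divisors $D_\alpha$ of the perfect cone compactification of $\mathcal A_g(N)$ are indexed by the primitive vectors $\alpha\in(\mathbb Z/N)^{2g}$, up to sign. Choose rational numbers $W_\alpha\in(0,1]$, and put $d(W)=\max W/\min W$.

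On each primitive Lagrangian sublattice of $\mathbb Z^{2g}$, the function $W$ induces a weight $w$. The decompositions $\Sigma_P^w$ are compatible with passage to saturated sublattices, by the extension argument of Lemma 2.1.1. They therefore define a toroidal compactification $\overline{\mathcal A}{}_g^W(N)$.

By construction and Tai's criterion [AMRT, Ch. IV], the divisor $-\sum W_\alpha D_\alpha$ on it is ample over the Satake compactification. The divisor $K+\sum D_\alpha$ is pulled back from there. So $\overline{\mathcal A}{}_g^W(N)$ is the relative log canonical model for the boundary $\sum(1-W_\alpha)D_\alpha$. For constant $W$ it is the perfect cone compactification, whose role as a canonical model is due to Shepherd-Barron [SB].

### 5.2. Comparing $\overline{\mathcal A}{}_g^W(N)$ and $\overline{\mathcal A}{}_g^V(N)$

The *matroidal locus* is the open union of the strata of the 2nd Voronoi compactification $\overline{\mathcal A}{}_g^V(N)$ that correspond to matroidal cones. Let $\overline{\mathcal M}_g(N)$ be the normalization of $\overline{\mathcal M}_g$ in the moduli space of smooth curves with level $N$ structure.

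**Theorem 5.2.1.**

1. *If $d(W)<\kappa_g$, the matroidal locus is the largest open set on which $\overline{\mathcal A}{}_g^V(N)\dashrightarrow\overline{\mathcal A}{}_g^W(N)$ is an open immersion. Its image is the domain of definition of the inverse map.*
2. *If $d(W)\le\frac43$, the Torelli map extends to a morphism $\overline{\mathcal M}_g(N)\to\overline{\mathcal A}{}_g^W(N)$.*

*Both bounds are optimal for all $g\ge3$ and $N\ge3$.*

*Proof.* The birational map between two toroidal compactifications is defined along a stratum exactly when the corresponding cone is contained in a cone of the other decomposition. It is a local isomorphism there exactly when the cone belongs to both decompositions. So (1) follows from Theorem A and Fact 2.2.1. The weight in the proof of Theorem A gives optimality.

The Torelli map is regular at a stable curve exactly when the cographic cone of its dual graph is contained in a cone of the decomposition. This is [AB, Theorem 3.2], whose proof is local and applies with level structure. So (2) follows from Proposition 4.4.1 and Lemma 2.1.1.

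For optimality, take a curve with two smooth components meeting in four points. Its vanishing cycles form a copy of $T_2$. Given a rational $c>\frac43$, put $W=1/c$ on their classes and $W=1$ elsewhere. By (4.3), $\sigma(T_2)$ lies in no cone of $\Sigma_P^w$, so the Torelli map does not extend at this curve. ∎
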